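\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\vk}{\varkappa}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\pa}{\parallel}

\begin{document}

\title{\bf On absolute continuity of the spectrum of a periodic Schr\"odinger operator with a magnetic potential of critical smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a periodic magnetic Schr\"odinger operator in $\R^n$, $n\geq 3$, has absolutely continuous spectrum whenever $V\in L^{n/2}_{\rm loc}$ and $A\in H^{(n-2)/2}_{\rm loc}$. The magnetic potential need not be small or bounded. The exponent $(n-2)/2$ is the smallest one for which the quadratic form is always defined on $H^1(\R^n)$. For potentials without Sobolev smoothness, we replace the smallness hypothesis in Danilov's criterion by a gauge invariant condition on the circulation of $A$. This condition is necessary and sufficient for the underlying estimate of Thomas type.
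\end{abstract}

\vskip 0.7cm

We study the operator
\begin{equation}\label{H}
\widehat H(A,V)=(-i\nabla-A)^2+V
\end{equation}
on $L^2(\R^n)$, $n\geq3$, where $A:\R^n\to\R^n$ and $V:\R^n\to\R$ are periodic with respect to one lattice $\Lambda$. Such an operator has no singular continuous spectrum, so the problem of absolute continuity is to decide whether a spectral band can degenerate into an eigenvalue. See \cite{BSu,Ku} for surveys, and \cite{FH} for a recent generic result on variable metrics.

Thomas \cite{Th} excluded eigenvalues for $A=0$ by continuing the quasimomentum into the complex domain. For $A=0$, Shen \cite{Sh} reached the scale invariant class $V\in L^{n/2}_{\rm loc}$. Magnetic potentials of arbitrary size in dimensions $n\geq3$ were first treated by Sobolev \cite{So}, for $A\in C^{2n+3}$. Kuchment and Levendorski\u{\i} \cite{KL} admitted $A\in H^q_{\rm loc}$ with $2q>3n-2$, and Danilov \cite{D03} admitted $A\in C^1\cap H^q_{\rm loc}$ with $2q>n-2$. In \cite{D09}, Danilov obtained a criterion which allows $V\in L^{n/2}_{\rm loc}$ together with any of the conditions
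$$
A\in H^q_{\rm loc},\ 2q>n-1;\qquad A\in C\cap H^q_{\rm loc},\ 2q>n-2;\qquad \sum_N|A_N|<\infty,
$$
where $A_N$ are the Fourier coefficients. Later papers, such as \cite{D12,D21}, enlarge the class of electric potentials. To our knowledge, the Sobolev conditions on $A$ have not been weakened since \cite{D09}. We lower the exponent to $2q=n-2$ and do not assume continuity.

Let $K$ be a fundamental domain of $\Lambda$, and let $v$ be Lebesgue measure. Put
$$
\|U\|_{r,w}=\sup_{t>0}\,t\,v(\{x\in K:|U|>t\})^{1/r}.
$$
The space $L^r_w(K)$ consists of the periodic functions for which this is finite, and $\|U\|^{(\infty)}_{r,w}$ is the upper limit of the same expression as $t\to\infty$. It vanishes for $U\in L^r(K)$. For $\gamma\in\Lambda\setminus\{0\}$ put
$$
\|U\|_{r,\gamma}=\mathop{\rm ess\,sup}_x\Bigl(\int_0^1|U(x-t\gamma)|^r\,dt\Bigr)^{1/r},\qquad
S(\gamma)=\{\omega\in\R^n:|\omega|=1,\ \omega\cdot\gamma=0\}.
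$$
The dot always denotes the bilinear product. In the theorems below $|A|^2$ has form bound zero and $V$ has form bound less than $1$ relative to $-\Delta$. Thus \eqref{H} is defined by its quadratic form on $H^1(\R^n)$.

Our main result is the following.

\begin{theorem}\label{t01}
For every $n\geq3$ there is a number $\varepsilon_0(n)>0$ with the following property. If $A\in H^{(n-2)/2}_{\rm loc}(\R^n;\R^n)$ and $V\in L^{n/2}_w(K;\R)$ are $\Lambda$-periodic and $\|V\|^{(\infty)}_{n/2,w}\leq\varepsilon_0(n)$, then the spectrum of \eqref{H} is absolutely continuous.
\end{theorem}

{\bf Remark 1.} Theorem \ref{t01} covers the whole range of Sobolev spaces in which the form is always defined on $H^1$. Indeed, let $q<(n-2)/2$. For small $\varepsilon>0$, a singularity $|x|^{-1-\varepsilon}$ belongs to $H^q_{\rm loc}$, but its product with $|x|^{\varepsilon-(n-2)/2}\in H^1_{\rm loc}$ is not locally square integrable. Also, in contrast to \cite{D09}, the bound on $V$ depends neither on $A$ nor on $\Lambda$.
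\vskip 0.2cm

{\bf Remark 2.} For $n=3,4$ it follows that the spectrum is absolutely continuous if $A\in L^n(K)$ and both $V$ and the magnetic field $dA$ belong to $L^{n/2}(K)$. In these dimensions $L^{n/2}_{\rm loc}\subset H^{(n-4)/2}_{\rm loc}$, so the divergence free part of $A$ lies in $H^{(n-2)/2}_{\rm loc}$. The remaining part is a gradient $\nabla f\in L^n(K)$. It is removed by the factor $\exp(if)$, which preserves $H^1(\R^n)$.
\vskip 0.2cm

The criterion of \cite{D09} also admits some potentials with no Sobolev smoothness. It involves a fixed vector $\gamma\in\Lambda\setminus\{0\}$ and two conditions:

$(A_1)$ the function $t\mapsto A(x-t\gamma)$, as an element of $L^2([0,1];\R^n)$, depends continuously on $x$;

$(A_2)$ for some finite even signed measure ${\mathfrak m}$ on $\R$ whose Fourier transform equals $1$ near zero,
$$
\max_x\ \max_{\omega\in S(\gamma)}\Bigl|A_0-\int_\R d{\mathfrak m}(\tau)\int_0^1A(x-t\gamma-\tau\omega)\,dt\Bigr|<\frac{\pi}{|\gamma|},
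$$
where $A_0$ is the mean value of $A$.

Under $(A_1)$ the circulation $J(x)=\int_0^1\gamma\cdot A(x-t\gamma)\,dt$ is continuous and periodic. Approximation by trigonometric polynomials shows that, for each $\omega\in S(\gamma)$, the limit
$$
J_\omega(x)=\lim_{T\to\infty}\frac1T\int_0^TJ(x+t\omega)\,dt
$$
exists uniformly in $x$. Define
$$
\Omega_\gamma(A)=\sup_{x,\,\omega}J_\omega(x)-\inf_{x,\,\omega}J_\omega(x).
$$

\begin{theorem}\label{t02}
Let $n\geq3$. Suppose that, for some $\gamma\in\Lambda\setminus\{0\}$, the periodic potential $A$ satisfies $(A_1)$ and $\Omega_\gamma(A)<2\pi$. Then there is $\varepsilon_1=\varepsilon_1(n,\Lambda,\gamma;A)>0$ such that the spectrum of \eqref{H} is absolutely continuous for all $V=V_1+V_2$ with real periodic $V_1$, $V_2$ satisfying $\|V_1\|^{(\infty)}_{n/2,w}\leq\varepsilon_1$ and $\|V_2\|_{1,\gamma}<\infty$.
\end{theorem}

{\bf Remark 3.} The main theorem of \cite{D09} is Theorem \ref{t02} with $(A_2)$ in place of $\Omega_\gamma(A)<2\pi$. Multiply the vector in $(A_2)$ by $\gamma$ and average along $\omega$. This gives $\sup|J_\omega-\gamma\cdot A_0|<\pi$, so $(A_2)$ implies our condition. The converse is false, since our condition does not restrict the components of $A$ orthogonal to $\gamma$.
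\vskip 0.2cm

One would like to have Theorem \ref{t01} for all $A\in L^n(K)$. We neither prove nor disprove this, and as far as we know it is open even for continuous $A$. We do identify an obstacle. By Theorem \ref{t13} below, the estimate used in \cite{D09} fails in the direction of a primitive vector $\gamma$ as soon as $\Omega_\gamma(A)\geq2\pi$. Below the exponent $(n-2)/2$ this can happen in all directions at once, even in H\"older classes.

\begin{theorem}\label{t03}
For $n\geq3$ there is a $\Lambda$-periodic potential $A$, belonging to $C^q\cap H^q_{\rm loc}$ for all $0<q<(n-2)/2$, such that $\Omega_\gamma(A)\geq2\pi$ for every $\gamma\in\Lambda\setminus\{0\}$.
\end{theorem}

The proofs use the complex quasimomentum $k+i\vk\gamma/|\gamma|$ of Thomas. The idea of choosing $\gamma$ so that most of $A$ can be gauged away is due to Sobolev \cite{So}, and the exponent $(n-2)/2$ appears in this choice in Danilov's work \cite{D00,D03}. We write the gauge transformation as the exponential of a solution of a commutator equation, as in \cite{PS}. The norms and the estimate for $V$ come from \cite{D09}. Averaging estimates in such norms over directions is an idea from the Calder\'on problem \cite{HT,Ha}. The new feature in the proof of Theorem \ref{t01} is that $\gamma$ is not fixed. It is a random lattice vector of length about $R\to\infty$, and $\vk=R^m$. The gauge transformation then costs a power of $R$ that is independent of $m$, whereas its errors gain a power of $\vk$.

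In Section 1 we deduce Theorems \ref{t01} and \ref{t02} from estimates for the magnetic part of the operator. These estimates are established in Sections 2--4. Section 5 contains the proof of Theorem \ref{t03}. We write $X\lesssim Y$ for $X\leq CY$, and $X\asymp Y$ for a two-sided bound. Unless stated otherwise, constants depend only on $n$, $\Lambda$ and $A$.

\section{Proof of Theorems \ref{t01} and \ref{t02}}

Let $\Gamma=\{N\in\R^n:N\cdot\Lambda\subset2\pi\Z\}$. We expand periodic functions as $\phi=\sum_{N\in\Gamma}\phi_N\exp(iN\cdot x)$ and put $\|\phi\|^2=\sum|\phi_N|^2$. All our hypotheses are invariant under dilations, so we assume that $|N|\geq1$ on $\Gamma\setminus\{0\}$. Adding a constant vector to $A$ replaces \eqref{H} by a unitarily equivalent operator.

Given $\gamma\in\Lambda\setminus\{0\}$, write $e=\gamma/|\gamma|$, $y_\pa=y\cdot e$ and $y_\perp=y-y_\pa e$. We use the following standard consequence of the Floquet decomposition (see \cite[Section 1]{D09} for operators defined by forms). If the spectrum of \eqref{H} is not absolutely continuous, then there is $E\in\R$ such that, for all $k\in\R^n$, all $\vk>0$ and all $\gamma$, the equation
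\begin{equation}\label{floq}
\bigl((-i\nabla+k+i\vk e-A)^2+V-E\bigr)\phi=0
\end{equation}
has a nonzero periodic weak solution $\phi\in H^1_{\rm loc}$. From now on $k\cdot\gamma=\pi$, and $\phi$ denotes a periodic function of class $H^1_{\rm loc}$.

We identify $\phi$ with the sequence $\xi\mapsto\phi_{\xi-k}$ on $\Xi=k+\Gamma$. Functions of $\xi$ act as Fourier multipliers, and $S_N$ is multiplication by $\exp(iN\cdot x)$, that is, the shift $\xi\to\xi+N$. Put
$$
p(\xi)=|\xi|^2-\vk^2+2i\vk\xi_\pa,\qquad \alpha_N(\xi)=A_N\cdot(2\xi+N+2i\vk e),\qquad \cA=\sum_NS_N\alpha_N .
$$
Then \eqref{floq} reads
\begin{equation}\label{eq}
(p-\cA)\phi=-U\phi,\qquad U=|A|^2+V-E .
\end{equation}
We have $|p|=d\,d^+$, where
$$
d=\bigl(\xi_\pa^2+(|\xi_\perp|-\vk)^2\bigr)^{1/2},\qquad d^+=\bigl(\xi_\pa^2+(|\xi_\perp|+\vk)^2\bigr)^{1/2}.
$$
Here $d(\xi)$ is the distance from $\xi$ to the sphere $\vk S(\gamma)$. Moreover $d^+\geq\max(\vk,d)$ and $d^+\asymp\vk+d\asymp\vk+|\xi|$. On $\Xi$ we have $d\geq|\xi_\pa|\geq\pi/|\gamma|$. Define
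$$
\|\phi\|_\pm=\|\,|p|^{\pm1/2}\phi\|,\qquad \|B\|_*=\sup_{\phi\ne0}\frac{\|B\phi\|_-}{\|\phi\|_+},\qquad h=(1+d)^{-\sigma},\quad\sigma=\frac1{16n},
$$
and let $\Lambda_R=\{\gamma\in\Lambda:R\leq|\gamma|\leq2R\}$.

\begin{theorem}\label{t11}
Let $A\in H^{(n-2)/2}_{\rm loc}$ be periodic, with $A_0=0$. There is $C_0=C_0(n,\Lambda;A)$ such that, for every sufficiently large $m$, one can find arbitrarily large $R$ and $\gamma\in\Lambda_R$ for which
$$
\|\phi\|_+\leq2\,\|(p-\cA)\phi\|_-+R^{C_0}\,\|h(p-\cA)\phi\|_-
$$
holds with $\vk=R^m$ for all $k$ and $\phi$.
\end{theorem}

The vector $\gamma$ is supplied by the next theorem. Given $R$ and $\gamma$, put
$$
\cN=\{N\in\Gamma:|N|\leq R,\ N_\pa\neq0\},\qquad \cA'=\sum_{N\in\cN}S_N\alpha_N,\qquad\cA''=\cA-\cA'.
$$

\begin{theorem}\label{t12}
Let $A$ be as in Theorem \ref{t11}. There is $C_1=C_1(n,\Lambda;A)$ such that, for every $m\geq1$, one can find arbitrarily large $R$ and $\gamma\in\Lambda_R$ for which
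\begin{equation}\label{gsum}
\sup_{\omega\in S(\gamma)}\ \sum_{N\in\cN}\frac{|A_N|}{|N_\pa|+|N\cdot\omega|}\leq C_1\ln R
\end{equation}
and, for $\vk=R^m$ and all $k$,
\begin{equation}\label{rest}
\|\cA''\|_*\leq\tfrac14,\qquad\|h\cA''h^{-1}\|_*\leq\tfrac14 .
\end{equation}
\end{theorem}

For a fixed direction we have the following result. A lattice vector is called primitive if it is not a multiple of another lattice vector by an integer greater than $1$.

\begin{theorem}\label{t13}
Let $A$ satisfy $(A_1)$ for a fixed $\gamma$, and put
$$
\theta(k,\vk)=\inf_{\phi\neq0}\|(p-\cA)\phi\|_-/\|\phi\|_+ .
$$

{\rm(a)} If $\sup_{x,\omega}|J_\omega(x)|<\pi$, then $\liminf_{\vk\to\infty}\inf_k\theta(k,\vk)>0$.

{\rm(b)} If $\gamma$ is primitive and $\Omega_\gamma(A)\geq2\pi$, then $\lim_{\vk\to\infty}\sup_k\theta(k,\vk)=0$.
\end{theorem}

Adding a constant vector to $A$ amounts to changing $k$ in \eqref{floq}, and it shifts all the functions $J_\omega$ by one constant. Hence the hypothesis of (a) can be arranged exactly when $\Omega_\gamma(A)<2\pi$, while in case (b) no such change helps. Replacing $\gamma$ by the primitive vector of the same direction does not increase $\Omega_\gamma(A)$.

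For the electric potential we quote three inequalities from \cite{D09}. The first is Lemma 2.4 of that paper with $\varepsilon=1/(2n)$, a consequence of the Tomas--Stein theorem. There is $a_0=a_0(\Lambda)>0$ such that, if $\vk\geq4a_0$, $a_0\leq a\leq\vk/2$, and $\phi$ is supported in $\{d\leq a\}$, then
\begin{equation}\label{TS}
\|\cW\phi\|\leq C(n)\,(a\vk)^{1/2}(a/\vk)^{1/(2n)}\,\|\cW\|_{n,w}\,\|\phi\| .
\end{equation}
The other two are forms of the Sobolev inequality, in $n$ variables and in one variable (see the end of Section 2 and Lemma 1.1 in \cite{D09}). For all $\phi$ and all $\varepsilon>0$,
\begin{align}
\|\cW\phi\|&\leq\|\cW\|_{n,w}\bigl(C(n)\,\|\,|\xi|\phi\|+C(n,\Lambda)\,\|\phi\|\bigr),\label{Sob}\\
\|\cW\phi\|&\leq\|\cW\|_{2,\gamma}\bigl(\varepsilon\,\|\xi_\pa\phi\|+C(n,|\gamma|,\varepsilon)\,\|\phi\|\bigr).\label{line}
\end{align}

\begin{lemma}\label{l11}
If $\vk\geq\max(\vk_0(n,\Lambda),|\gamma|^{2n})$, then for every $U\in L^{n/2}_w(K)$
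$$
\|U\|_*\leq C(n)\,\|U\|_{n/2,w},\qquad\|hU\|_*\leq C(n)\,\vk^{-\sigma}\,\|U\|_{n/2,w}.
$$
\end{lemma}

\begin{proof}
Let $\|U\|_{n/2,w}=1$ and $\cW=|U|^{1/2}$. By duality it suffices to prove that $\|\cW\phi\|\leq C(n)\|\phi\|_+$ and $\|\cW h\phi\|\leq C(n)\vk^{-\sigma}\|\phi\|_+$. Split $\phi$ according to the size of $d$, at the levels $a=2^{-j}\vk\geq a_0$, $j\geq1$.

By \eqref{Sob}, the part with $d>\vk/2$ contributes at most $C(n)\|\phi\|_+$ to $\|\cW\phi\|$. By \eqref{TS}, the part with $a/2<d\leq a$ contributes at most $C(n)(a/\vk)^{1/(2n)}\|\phi\|_+$. The factor $h$ improves these bounds by $C\vk^{-\sigma}$ and $Ca^{-\sigma}$, respectively, and $\sigma<1/(2n)$. On the last part, $d<2a_0$ and $|p|\geq\pi\vk/|\gamma|$. By \eqref{TS} it contributes at most $C(n,\Lambda)|\gamma|^{1/2}\vk^{-1/(2n)}\|\phi\|_+\leq\vk^{-\sigma}\|\phi\|_+$. Summation gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t01}]
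We may assume that $A_0=0$. Suppose that the spectrum is not absolutely continuous, and take $E$ as in \eqref{floq}. By the Sobolev embedding, $|A|^2\in L^{n/2}(K)$. Truncating $V$ and $|A|^2$ at a high level, we write $U$ in \eqref{eq} as a bounded function plus two functions whose $L^{n/2}_w$ quasinorms are at most $2\varepsilon_0$.

Fix a large $m>\max(2n,C_0/\sigma)$, and take $R$, $\gamma$, $\vk$ from Theorem \ref{t11}. Since $|p|\geq\vk/R$ on $\Xi$, the bounded part has $*$-norm $O(R/\vk)$. If $\varepsilon_0(n)$ is small and $R$ is large, Lemma \ref{l11} gives $\|U\|_*\leq1/4$ and $R^{C_0}\|hU\|_*\leq1/4$. Every solution of \eqref{eq} then satisfies $\|\phi\|_+\leq\frac34\|\phi\|_+$. Hence $\phi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t02}]
After adding a constant to $A$, Theorem \ref{t13}(a) gives $\theta(k,\vk)\geq\theta_0>0$ for large $\vk$. Truncating $V_1$, write $U=U_1+U_2$ with $\|U_1\|_{n/2,w}\leq2\varepsilon_1$ and $\|U_2\|_{1,\gamma}<\infty$. Since $|p|\geq\max(\xi_\pa^2,\pi\vk/|\gamma|)$, inequality \eqref{line} for $\cW=|U_2|^{1/2}$ shows that $\|U_2\|_*\to0$ as $\vk\to\infty$. By Lemma \ref{l11}, $\|U\|_*<\theta_0$ if $\varepsilon_1$ is small and $\vk$ is large. So \eqref{eq} has only the zero solution.
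\end{proof}

\section{Proof of Theorem \ref{t12}}

In this section $R$ is large, $\gamma\in\Lambda_R$, $\vk\geq R$, and $s=(n-2)/2$. The letters $\lambda,\lambda',\mu$ denote integer powers of $2$, with $\mu\geq1$ and $\lambda,\lambda'>1/R$. The sets $\Xi_\lambda=\{\xi\in\Xi:\lambda/2<d(\xi)\leq\lambda\}$ form a partition of $\Xi$.

Let $c=(c_N)$ be an even nonnegative sequence on $\Gamma$ with $c_0=0$. Put $\|c\|_s^2=\sum|N|^{n-2}c_N^2$. Let $c(\mu,\lambda)$ be the same norm of the restriction of $c$ to
$$
\{N:\ \mu/2<|N|\leq\mu,\ |N_\pa|\leq2\lambda\},
$$
and let $c(\mu)=c(\mu,\infty)$. Denote by $\cM[c]$ the symmetric matrix on $\Xi$ with entries
$$
c_{\xi'-\xi}\,(\vk+|\xi|+|\xi'|).
$$
For $c_N=|A_N|$, the matrix $2\cM[c]$ dominates $\cA$ entry by entry. Let $Q_{\lambda\lambda'}[c]$ be the $\ell^2$ operator norm of the block of $|p|^{-1/2}\cM[c]\,|p|^{-1/2}$ that maps $\ell^2(\Xi_\lambda)$ to $\ell^2(\Xi_{\lambda'})$. By symmetry it suffices to consider $\lambda\leq\lambda'$.

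\begin{lemma}\label{l21}
If $1\leq\lambda\leq\lambda'$, then
\begin{equation}\label{Q1}
Q_{\lambda\lambda'}[c]\lesssim(\lambda/\lambda')^{1/4}\Bigl(\sup_\mu c(\mu)+\sum_{\lambda'<\mu\leq8\vk}c(\mu,\lambda')\Bigr).
\end{equation}
If $\lambda<1$ and $\lambda\leq\lambda'$, then
\begin{equation}\label{Q2}
Q_{\lambda\lambda'}[c]^2\lesssim\frac{\nu\ln\vk}{\lambda\lambda'}\sum_{|N_\pa|\leq2\lambda'}|N|^{n-2}c_N^2
\end{equation}
with $\nu=1$. Suppose in addition that $1\leq\rho\leq R$ and that all nonzero vectors of $\Gamma\cap\gamma^\perp$ have length at least $\rho$. Then \eqref{Q2} holds with $\nu=\rho^{2-n}$ if $c$ is supported in $\gamma^\perp$, and with $\nu=\lambda R\rho^{2-n}$ if $c$ is supported in $\{|N|\geq\rho\}$.
\end{lemma}

\begin{proof}
Only vectors $N=\xi'-\xi$ with $|N_\pa|\leq2\lambda'$ enter the block. They lie in shells $\mu/2<|N|\leq\mu$ with $\mu\leq8\max(\vk,\lambda')$. If $\lambda'>16(\vk+\lambda)$, then moreover $\mu\asymp\lambda'$. The entries of the block are at most
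\begin{equation}\label{entry}
C\,c_N\,(\lambda\lambda')^{-1/2}\Bigl(\frac{\vk+\lambda'}{\vk+\lambda}\Bigr)^{1/2}.
\end{equation}
Restrict $c$ to one shell. If a submatrix of $(c_{\xi'-\xi})$ has at most $l$ nonzero entries in each row, then by the Cauchy--Schwarz inequality its norm is at most $l^{1/2}\|c\|_{\ell^2}$. Suppose that for our block
\begin{equation}\label{count}
l\lesssim\nu\,\min(\mu,\vk+\lambda)^{n-2}.
\end{equation}
Then the shell contributes at most
\begin{equation}\label{shell}
C\,\bigl(\nu/(\lambda\lambda')\bigr)^{1/2}c(\mu,\lambda').
\end{equation}
Indeed, the last factor in \eqref{entry} is bounded unless $\lambda'>16(\vk+\lambda)$. In that case it is compensated by the factor $((\vk+\lambda)/\mu)^s$ coming from \eqref{count}, because $s\geq1/2$.

We verify \eqref{count} by comparing volumes. A sphere of radius $r$ in $\R^{n-1}$ meets a ball of radius $\mu$ in a set of area $O(\min(\mu,r)^{n-2})$. For $\lambda\geq1$, the unit neighbourhood of the intersection of $\{d\leq\lambda\}$ with a ball of radius $\mu$ therefore has volume $O(\min(\lambda,\mu)^2\min(\mu,\vk+\lambda)^{n-2})$. So \eqref{count} holds with $\nu=\min(\lambda,\mu)^2$. The sum of \eqref{shell} over $\mu\leq8\lambda'$ is then at most $C(\lambda/\lambda')^{1/2}(1+\ln(\lambda'/\lambda))\sup c(\mu)$, and \eqref{Q1} follows.

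For $\lambda<1$, the same count gives $\nu=1$. Under the additional assumption, the points of $\Xi$ in a hyperplane $\xi_\pa={\rm const}$ are $\rho$-separated. Take $\rho$-neighbourhoods inside this hyperplane. We find that a ball of radius $\mu\geq\rho$ contains $O(\rho^{2-n}\min(\mu,\vk)^{n-2})$ points of $\Xi_\lambda$ from the hyperplane. If $c$ is supported in $\gamma^\perp$, each row involves just one hyperplane. In general there are $O(\lambda R)$ of them, since $|\gamma|\xi_\pa\in\pi+2\pi\Z$. This gives the stated values of $\nu$. For $\lambda<1$ only $O(\ln\vk)$ shells contribute, so \eqref{Q2} follows from \eqref{shell} and the Cauchy--Schwarz inequality.
\end{proof}

In particular, since $\lambda>1/R$, for all $\lambda\leq\lambda'$ we have the rough bound
\begin{equation}\label{rough}
Q_{\lambda\lambda'}[c]\lesssim R\ln\vk\;(\lambda/\lambda')^{1/4}\,\|c\|_s .
\end{equation}

Now let $\gamma$ be uniformly distributed on $\Lambda_R$, with probability $\mathsf P$ and expectation $\mathsf E$. For $N\in\Gamma\setminus\{0\}$ write $N=jN^0$, where $j$ is a positive integer and $N^0$ is primitive.

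\begin{lemma}\label{l22}
For $N\in\Gamma\setminus\{0\}$ and $t>0$,
\begin{align}
\mathsf P(N_\pa=0)&\lesssim\frac1{R\min(|N^0|,R)},\label{P1}\\
\mathsf P(0<|N_\pa|\leq t)&\lesssim\frac t{\min(|N|,R)},\label{P2}\\
\mathsf P(|N_\pa|\leq t)&\lesssim\frac t{|N|}+\frac1R.\label{P3}
\end{align}
\end{lemma}

\begin{proof}
The lattice $\Lambda\cap N^\perp$ has rank $n-1$ and covolume $\asymp|N^0|$. Its successive minima satisfy $l_i\gtrsim1$, and $\prod l_i\asymp|N^0|$ by Minkowski's second theorem. Any translate of this lattice therefore has at most
$$
C\prod_i(1+R/l_i)\lesssim R^{n-1}/|N^0|+R^{n-2}
$$
points in a ball of radius $2R$. Since $\#\Lambda_R\asymp R^n$, the right side of \eqref{P1} bounds the probability of each individual value of $N^0\cdot\gamma\in2\pi\Z$. This proves \eqref{P1}. It also proves \eqref{P2}, where $O(Rt/j)$ nonzero values are possible. Finally, \eqref{P3} follows by counting the points of $\Lambda_R$ in a slab of width $4Rt/|N|$.
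\end{proof}

Let $R$ run through powers of $2$, and let $\vk=R^m$. Put $\rho=(\eta R)^{1/(n-1)}$ with a small $\eta=\eta(n,\Lambda)\in(0,1)$. Consider the event
\begin{equation}\label{good}
|N|\geq\rho\ \text{ for all }\ 0\neq N\in\Gamma\cap\gamma^\perp,\qquad
|N_\pa|>\frac{\eta\,|N|^{1-n}}{\ln R}\ \text{ for all }\ N\in\cN .
\end{equation}
By \eqref{P1}, applied to primitive vectors, and by \eqref{P2}, its complement has probability at most
$$
C\sum_{0<|N|<\rho}\frac1{R|N|}+\frac{C\eta}{\ln R}\sum_{0<|N|\leq R}|N|^{-n}\lesssim\eta .
$$
Fix $\eta$ so that \eqref{good} has probability at least $1/2$. Let $a_N=|A_N|$. Let $a'$ be the restriction of $a$ to $\cN$, and let $a''=a-a'$.
\vskip 0.2cm

{\it The sum \eqref{gsum}.} Assume \eqref{good} and fix $\omega\in S(\gamma)$. Group the vectors $N\in\cN$ by the conditions
$$
\mu/2<|N|\leq\mu,\qquad\lambda/2<|N_\pa|+|N\cdot\omega|\leq\lambda .
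$$
Here $1/R<\lambda\leq4\mu$ and $\mu\leq R$. For $\lambda\geq1$ a group has $O(\lambda^2\mu^{n-2})$ elements.

For $\lambda<1$ put $r_\lambda=(\lambda\ln R)^{-1/(n-1)}$, so that $r_\lambda\lesssim\rho$. By \eqref{good}, every nonzero $N\in\Gamma$ with $|N_\pa|\leq2\lambda$ has $|N|\gtrsim\max(1,r_\lambda)$. This applies to the elements of the group and to their differences. The group lies within distance $1$ of the subspace $\{e,\omega\}^\perp$. Hence it is empty unless $r_\lambda\leq C\mu$, and it has $O((\mu/r_\lambda)^{n-2})$ elements.

By the Cauchy--Schwarz inequality in each group, the left side of \eqref{gsum} is $O(Y_0)$, where
$$
Y_0=\sum_{\mu\leq R}\Bigl(\ \sum_{\lambda<1,\ r_\lambda\leq C\mu}\lambda^{-1}r_\lambda^{-s}\,a'(\mu,\lambda)+\sum_{1\leq\lambda\leq4\mu}a'(\mu,\lambda)\Bigr).
$$
By \eqref{P2}, $\mathsf E\,a'(\mu,\lambda)\lesssim(\lambda/\mu)^{1/2}a(\mu)$. Also $\lambda^{-1/2}r_\lambda^{-s}=(r_\lambda\ln R)^{1/2}$. Summing the geometric series in $\lambda$, we get
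\begin{equation}\label{Y0}
\mathsf E\,Y_0\lesssim(\ln R)^{1/2}\sum_{\mu\leq R}a(\mu)\lesssim\ln R .
\end{equation}

{\it The remainder $\cA''$.} Introduce the random variables
$$
Y_1=\sum_{N_\pa=0,\ |N^0|\geq\rho}|N|^{n-2}a_N^2,\qquad
Y_2=\sum_{N_\pa\neq0,\ |N|>R}\frac{|N|^{n-2}a_N^2}{|N_\pa|},
$$
$$
Y_3=\sum_{\lambda\geq1}\Bigl(\ \sum_{\mu\geq\rho,\ \lambda<\mu\leq8\vk}a(\mu,\lambda)\Bigr)^2 .
$$
By \eqref{P1},
$$
\mathsf E\,Y_1\lesssim\frac{\beta_R}{R\rho},\qquad\text{where}\quad\beta_R=\sum_{|N^0|\geq\rho}\Bigl(\frac\rho{|N^0|}+\frac\rho R\Bigr)|N|^{n-2}a_N^2 .
$$
As $R$ runs through powers of $2$, $\rho$ runs through a geometric progression, and $\rho\leq R^{1/2}$. Hence $\sum_R\beta_R\lesssim\|a\|_s^2<\infty$. Since $\sum_R1/\ln R=\infty$, there is a sequence of values $R\to\infty$ along which
\begin{equation}\label{beta}
\beta_R\ln R\to0 .
\end{equation}
We keep only these values.

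Nonzero values of $|N_\pa|$ exceed $1/R$. Applying \eqref{P2} to dyadic $t$ between $1/R$ and $R$ gives $\mathsf E\,Y_2\lesssim R^{-1}\ln R$. By \eqref{P3}, $\mathsf E\,a(\mu,\lambda)^2\lesssim(\lambda/\mu+1/R)\,a(\mu)^2$. The triangle inequality in $L^2(\mathsf P)$ and Young's inequality for sequences yield
$$
\mathsf E\,Y_3\lesssim\sum_{\lambda\geq1}\Bigl(\sum_{\mu\geq\rho,\ \mu>\lambda}(\lambda/\mu)^{1/2}a(\mu)\Bigr)^2+\frac{\ln^2\vk}R
\lesssim\sum_{\mu\geq\rho}a(\mu)^2+\frac{\ln^2\vk}R .
$$
For fixed $m$ this tends to zero.

By Markov's inequality there is a vector $\gamma\in\Lambda_R$ that satisfies \eqref{good} and $Y_i\leq10\,\mathsf E\,Y_i$ for $i=0,1,2,3$. We fix it. Then \eqref{Y0} gives \eqref{gsum}, with a constant independent of $m$.

The sequence $a''$ is supported in $\{|N|\geq\rho\}$. For $1\leq\lambda\leq\lambda'$, inequality \eqref{Q1} gives
$$
Q_{\lambda\lambda'}[a'']\lesssim(\lambda/\lambda')^{1/4}\Bigl(\sup_{\mu\geq\rho}a(\mu)+Y_3^{1/2}\Bigr).
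$$
For $\lambda<1$ write $a''=a^{(1)}+a^{(2)}$, where $a^{(1)}$ is the restriction to $\gamma^\perp$. We use \eqref{Q2} together with $\rho^{n-1}\asymp R$, $\rho\leq R^{1/2}$ and $\lambda>1/R$. This gives
$$
Q_{\lambda\lambda'}[a^{(1)}]^2\lesssim\frac{\rho^{2-n}\ln\vk}{\lambda\lambda'}\,Y_1\lesssim\frac{\beta_R\ln\vk}{R^2\lambda\lambda'}\leq\frac\lambda{\lambda'}\,m\,\beta_R\ln R
$$
and
$$
Q_{\lambda\lambda'}[a^{(2)}]^2\lesssim\rho\ln\vk\,\min(Y_2,1/\lambda')\lesssim\frac{R^{1/2}\ln^2\vk}{R^{7/8}(\lambda')^{1/8}}\leq\Bigl(\frac\lambda{\lambda'}\Bigr)^{1/8}\,\frac{\ln^2\vk}{R^{1/4}} .
$$
In view of \eqref{beta}, for fixed $m$ we have proved that
$$
Q_{\lambda\lambda'}[a'']\leq o(1)\,(\lambda/\lambda')^{1/16}\qquad(R\to\infty),
$$
uniformly in $\lambda\leq\lambda'$ and $k$. Conjugation by $h$ multiplies the bound for this block, and for its transpose, by at most $C(\lambda'/\lambda)^\sigma$. Since $\sigma<1/16$, Schur's test applied to the block norms gives \eqref{rest} for large $R$. Theorem \ref{t12} is proved.

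\section{Proof of Theorem \ref{t11}}

Let $m\geq3$, and take $R$, $\gamma$ and $\vk=R^m$ from Theorem \ref{t12}. In expressions $R^C$ below, {\it the exponent does not depend on $m$}. The number $R$ is large in terms of $m$; in particular, $\ln\vk\leq R$.

The functions $d$, $d^+$ and $1+d$ are $1$-Lipschitz and exceed $1/R$ on $\Xi$. Hence each of the four weights $g=|p|^{\pm1/2}$, $g=h|p|^{\pm1/2}$ satisfies
\begin{equation}\label{temp}
g(\xi')\leq(1+R|\xi'-\xi|)^2g(\xi),\qquad\xi,\xi'\in\Xi .
\end{equation}
So the shifts $S_N$, $N\in\cN$, have norm at most $R^C$ in the four corresponding norms. For these $N$ we have $|\alpha_N|\lesssim d^+=|p|/d$, and therefore $\|\cA'\phi\|_-\leq R^C\|d^{-1}\phi\|_+$. Put $\chi=\max(0,1-2d/\vk)$. Since $d^{-1}\leq2Rh$ on $\Xi$ and $1-\chi\leq2d/\vk$, we obtain
\begin{equation}\label{low}
\|\cA'\phi\|_-\leq R^C\|h\phi\|_+,\qquad\|\cA'(1-\chi)\|_*\leq R^C/\vk .
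\end{equation}

Define
$$
\Phi=\sum_{N\in\cN}S_N\varphi_N,\qquad\varphi_N(\xi)=\frac{\chi(\xi)\,\alpha_N(\xi)}{p(\xi+N)-p(\xi)}.
$$
The matrix $\Phi$ has finitely many nonzero entries, and
\begin{equation}\label{hom}
p\,\Phi-\Phi\,p=\cA'\chi .
\end{equation}
The denominator of $\varphi_N$ is affine in $\xi\in\R^n$, with gradient $2N$. Its modulus is at least $2\vk|N_\pa|\geq\vk/R$. Consequently
\begin{equation}\label{lip}
|\varphi_N(\xi)|\leq R^C,\qquad|\varphi_N(\xi')-\varphi_N(\xi)|\leq R^C\min(1,|\xi'-\xi|/\vk).
\end{equation}

\begin{lemma}\label{l31}
For $|t|\leq1$, the operator $\exp(t\Phi)$ has norm at most $R^C$ with respect to each of the norms $\|\phi\|_\pm$ and $\|h\phi\|_\pm$.
\end{lemma}

\begin{proof}
Let $\chi(\xi)\neq0$ and $N\in\cN$, and let $y$ be either $\xi$ or $\xi+N$. Then $d(y)\leq2\vk/3$, so $|y_\perp|\geq\vk/3$ and $|y_\pa|\leq\vk$. With the appropriate sign,
$$
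p(\xi+N)-p(\xi)=2N\cdot y_\perp+2N_\pa y_\pa\pm|N|^2+2i\vk N_\pa .
$$
Since $|N|^2\leq\vk/R\leq\vk|N_\pa|$, the two middle terms are bounded by a constant times the modulus of the imaginary part. Thus
$$
|\varphi_N(\xi)|\lesssim\frac{|A_N|}{|N_\pa|+|N\cdot\omega|},\qquad\omega=\frac{y_\perp}{|y_\perp|}.
$$
By \eqref{gsum}, the absolute column sums ($y=\xi$) and row sums ($y=\xi+N$) of $\Phi$ are at most $C_2\ln R$, with $C_2$ independent of $m$. The entries of $\Phi^j$ vanish for $|\xi'-\xi|>jR$. By \eqref{temp} and Schur's test,
$$
\|g\exp(t\Phi)g^{-1}\|\leq\sum_{j\geq0}(1+jR^2)^2\,\frac{(C_2\ln R)^j}{j!}\leq R^{4+4C_2}
$$
for each of the four weights $g$.
\end{proof}

\begin{lemma}\label{l32}
Let $\delta=\sigma/(2n+6)$, and let $B$ be $\cA'$ or $\cA''$. Then $\|h[\Phi,B]\|_*\leq R^C\vk^{-\delta}$.
\end{lemma}

\begin{proof}
For $N\in\cN$ and $M\in\Gamma\setminus\{0\}$,
$$
[S_N\varphi_N,S_M\alpha_M]=S_NS_M\Bigl(\bigl(\varphi_N(\xi+M)-\varphi_N(\xi)\bigr)\alpha_M(\xi)-2(A_M\cdot N)\varphi_N(\xi)\Bigr).
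$$
Put $c_M=\min(1,|M|/\vk)|A_M|$, and note that $|A_M|\leq\vk c_M$. By \eqref{lip}, the commutator $[\Phi,B]$ is dominated entry by entry by $R^C\sum_{N\in\cN}S_N\cM[c]$. It therefore suffices to prove that $\|h\cM[c]\|_*\leq R^C\vk^{-\delta}$.

Let $L$ be the largest power of $2$ not exceeding $\vk^{1/(2n+6)}$. For $\lambda\leq\lambda'$ we have $h\lesssim(1+\lambda')^{-\sigma}(\lambda'/\lambda)^\sigma$ on $\Xi_\lambda\cup\Xi_{\lambda'}$. By \eqref{rough} and Schur's test, the blocks with $\max(\lambda,\lambda')>L$ contribute at most $R^CL^{-\sigma}$. The restriction of $c$ to $|M|\leq\vk/L$ has $\|\cdot\|_s$-norm $O(1/L)$, so by \eqref{rough} it contributes at most $R^C/L$.

There remain the entries with $|M|>\vk/L$ and $d(\xi),d(\xi+M)\leq L$. Here we use the curvature of the sphere. Fix $M$, and suppose that there are such points $\xi\in\Xi$. Then $|M_\pa|\leq2L$, so $|M_\perp|\geq\vk/(2L)$. Let $y$ be within distance $1$ of such a point, and put $\omega=y_\perp/|y_\perp|$. Then $|y-\vk\omega|\leq2L$ and $d(\vk\omega+M)\leq4L$. Hence
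$$
\bigl|2\vk\,\omega\cdot M_\perp+|M|^2\bigr|=\bigl||\vk\omega+M|^2-\vk^2\bigr|\lesssim L\vk .
$$
So one coordinate of $\omega$ is confined to an interval of length $O(L^2/\vk)$. Since $n\geq3$, these $\omega$ form a subset of $S(\gamma)$ of measure $O(L\vk^{-1/2})$. Comparing volumes, we see that for every $M$ the number of points $\xi$ is at most $l=CL^3\vk^{n-5/2}$.

The corresponding entries of $|p|^{-1/2}\cM[c]\,|p|^{-1/2}$ are $O(Rc_M)$. Let $u,u'$ be unit vectors in $\ell^2(\Xi)$. We sum over the remaining entries, applying the Cauchy--Schwarz inequality first in $M$ and then in $\xi$:
$$
\Bigl(\sum_Mc_M\sum_\xi|u(\xi)u'(\xi+M)|\Bigr)^2\leq l\sum_{|M|>\vk/L}c_M^2\lesssim L^3\vk^{n-5/2}(L/\vk)^{n-2}\leq L^{-2}.
$$
So these entries contribute $O(R/L)$. As $L^{-\sigma}\asymp\vk^{-\delta}$, the lemma follows.
\end{proof}

For $0\leq t\leq1$ put
$$
F(t)=\exp((t-1)\Phi)\,\bigl(p-\cA''-(1-t)\cA'\bigr)\exp(-t\Phi).
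$$
By \eqref{hom},
$$
F'(t)=\exp((t-1)\Phi)\,\bigl(\cA'(1-\chi)-[\Phi,\cA''+(1-t)\cA']\bigr)\exp(-t\Phi).
$$
Lemmas \ref{l31} and \ref{l32} and estimate \eqref{low} give $\|hF'(t)\|_*\leq R^C\vk^{-\delta}$. Integrating over $[0,1]$, we get
\begin{equation}\label{conj}
\bigl\|h\bigl((p-\cA'')\exp(-\Phi)-\exp(-\Phi)(p-\cA)\bigr)\bigr\|_*\leq R^C\vk^{-\delta}.
\end{equation}

Let $f=(p-\cA)\phi$ and $\psi=\exp(-\Phi)\phi$. The second bound in \eqref{rest} gives $\|h\psi\|_+\leq\frac43\|h(p-\cA'')\psi\|_-$. By Lemma \ref{l31} and \eqref{conj},
$$
\|h\phi\|_+\leq R^C\|h(p-\cA'')\psi\|_-\leq R^C\bigl(\|hf\|_-+\vk^{-\delta}\|\phi\|_+\bigr).
$$
On the other hand, the first bounds in \eqref{rest} and \eqref{low} give
$$
\|\phi\|_+=\|p\phi\|_-\leq\|f\|_-+\tfrac14\|\phi\|_++R^C\|h\phi\|_+ .
$$
Combining the two inequalities, we find a number $C_0$, independent of $m$, such that
$$
\|\phi\|_+\leq\|f\|_-+\tfrac12R^{C_0}\|hf\|_-+\bigl(\tfrac14+R^{C_0-m\delta}\bigr)\|\phi\|_+ .
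$$
For $m>C_0/\delta$ and large $R$, the last coefficient is at most $1/2$. Theorem \ref{t11} is proved.

\section{Proof of Theorem \ref{t13}}

Now $\gamma$ is fixed, and constants may depend on it. We begin with a bound from \cite[Section 3]{D09}, valid for any periodic potential:
\begin{equation}\label{pert}
\|\cA\|_*\leq C(n,|\gamma|)\,\|A\|_{2,\gamma}.
\end{equation}
We recall its proof. By \eqref{line}, the operators $A_jd^{-1}$ and $d^{-1}A_j$ have norm $O(\|A\|_{2,\gamma})$. By interpolation, so does $d^{-1/2}A_jd^{-1/2}$. We have $\cA=\sum_j(A_j\Pi_j+\Pi_jA_j)$ with $\Pi_j=\xi_j+i\vk e_j$. For $\phi$ supported in $\{d\leq\vk\}$, we estimate $\|A_j\Pi_j\phi\|_-$ using $d^{-1/2}A_jd^{-1/2}$, $|\Pi_j|\lesssim\vk$ and $|p|\geq\vk d$. For $\phi$ supported in $\{d>\vk\}$, we use $d^{-1}A_j$, $|\Pi_j|\lesssim|p|^{1/2}$ and $|p|\geq d^2$. The terms $\Pi_jA_j$ are handled by taking adjoints.

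Let $A^\circ$ be a Fej\'er mean of $A$, and let $\cA^\circ$ be the corresponding operator. Then $A^\circ$ is a trigonometric polynomial and $\|A^\circ\|_{2,\gamma}\leq\|A\|_{2,\gamma}$. By $(A_1)$, $\|A-A^\circ\|_{2,\gamma}$ can be made arbitrarily small. For $\omega\in S(\gamma)$ put
$$
\zeta=\omega+ie,\qquad D_\zeta=-i\zeta\cdot\nabla,\qquad z(\xi)=\zeta\cdot\xi-\vk,\qquad g(x)=\zeta\cdot A^\circ(x).
$$
On $\Xi$ we have $|z|\geq|\xi_\pa|\geq\pi/|\gamma|$.

\begin{lemma}\label{l41}
Under the hypothesis of {\rm(a)} there is $C_3$, independent of $A^\circ$, $\omega$, $k$ and $\vk$, such that
$$
\|u\|\leq C_3\,\bigl\|\,|z|^{-1/2}(z-g)|z|^{-1/2}u\bigr\|
$$
for all trigonometric polynomials $u$.
\end{lemma}

\begin{proof}
Let $|J_\omega(x)|\leq\pi-3\eta$ for all $x$ and $\omega$, where $\eta>0$. For each $\omega_0$ there is $T_0$ such that $|T_0^{-1}\int_0^{T_0}J(x+t\omega)\,dt|\leq\pi-2\eta$ for all $x$ and all $\omega$ near $\omega_0$. Cover $S(\gamma)$ by finitely many such neighbourhoods, and cut a long interval into pieces of the respective length $T_0$. This yields a single $T$ with
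\begin{equation}\label{T}
\Bigl|\frac1T\int_0^TJ(x+t\omega)\,dt\Bigr|\leq\pi-\eta\qquad\text{for all }x\text{ and }\omega .
\end{equation}
Fej\'er means inherit this bound.

Write $g=\sum_{j\in\Z}g_j$, where $g_j$ contains the frequencies with $N\cdot\gamma=2\pi j$. Then $\sum_j|g_j(x)|^2\leq\|g\|^2_{2,\gamma}\lesssim1$ for every $x$. Put
$$
b=\frac1T\int_0^Tg_0(x+t\omega)\,dt,\qquad f_0=-i\int_0^T\Bigl(1-\frac tT\Bigr)g_0(x+t\omega)\,dt,
$$
$$
f_\pm=\mp i\int_0^\infty\sum_{j\geq1}\exp(-2\pi jt/|\gamma|)\,g_{\pm j}(x\pm t\omega)\,dt,
$$
and $f=f_0+f_++f_-$. Integration by parts gives $D_\zeta f=g-b$, and so
$$
(z-g)\exp f=(\exp f)(z-b).
$$
The function $t\mapsto(\sum_{j\geq1}\exp(-4\pi jt/|\gamma|))^{1/2}$ is integrable on $(0,\infty)$. By the Cauchy--Schwarz inequality, $|f|\lesssim1$ uniformly in $A^\circ$ and $\omega$.

The operator $z-b$ commutes with $\xi_\pa$. On the subspace $\xi_\pa=t$ it is a self-adjoint operator plus $i(t-\operatorname{Im}b)$. Here $|t|\geq\pi/|\gamma|$, while $|\operatorname{Im}b|\leq(\pi-\eta)/|\gamma|$ by \eqref{T}. The imaginary part is thus definite, and $z-b$ has an inverse of norm at most $|\gamma|/\eta$. It follows that $z-g$, on the domain of $z$, has a uniformly bounded inverse.

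By \eqref{line}, $\|gu\|\leq\frac12\|zu\|+C\|u\|$. Hence $|z|(z-g)^{-1}$ is uniformly bounded, and so is $|z|((z-g)^*)^{-1}$. By the three lines theorem, the same holds for $|z|^{1/2}(z-g)^{-1}|z|^{1/2}$. This is the assertion.
\end{proof}

{\it Part {\rm(a)}.} We localize in frequency, as in \cite{KL}. Using \eqref{pert}, fix $A^\circ$ with $\|\cA-\cA^\circ\|_*\leq1/(2C_3)$, where we may assume that $C_3\geq1$. Consider
$$
\cT=|p|^{-1/2}(p-\cA^\circ)|p|^{-1/2}=p/|p|-\sum_NS_Nt_N .
$$
The sum has a fixed finite number of terms, and $|t_N(\xi)|\leq C(A^\circ)/d(\xi)$ on $\Xi$.

Let $u$ be supported in a ball of radius $\vk^{1/3}$ in the $\xi$-space. If $d\geq\vk^{1/3}$ on this ball, then $\|\cT u\|\geq(1-o(1))\|u\|$. Otherwise there is $\omega\in S(\gamma)$ such that $|\xi-\vk\omega|\lesssim\vk^{1/3}$ on the supports of $u$ and $\cT u$. For such $\xi\in\Xi$,
$$
p=2\vk z+|\xi-\vk\omega|^2=2\vk z\,(1+O(\vk^{-1/3})),
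$$
$$
A^\circ_N\cdot(2\xi+N+2i\vk e)=2\vk\,\zeta\cdot A^\circ_N+O(\vk^{1/3}).
$$
So $\cT u$ differs from $|z|^{-1/2}(z-g)|z|^{-1/2}u$ by a vector of norm $o(1)\|u\|$. By Lemma \ref{l41}, in both cases
\begin{equation}\label{loc}
\|\cT u\|\geq(C_3^{-1}-o(1))\|u\|
\end{equation}
as $\vk\to\infty$, uniformly in $k$ and in the ball.

By rescaling a fixed smooth partition of unity, choose functions $\chi_j(\xi)$, supported in such balls, with $\sum\chi_j^2=1$ and $\sum_j|\chi_j(\xi')-\chi_j(\xi)|^2\lesssim\vk^{-2/3}|\xi'-\xi|^2$. Then $\sum_j\|[\chi_j,\cT]u\|^2\leq o(1)\|u\|^2$ for every $u$. Applying \eqref{loc} to each $\chi_ju$ and summing the squares, we obtain \eqref{loc} for all $u\in\ell^2(\Xi)$. Therefore $\theta(k,\vk)\geq1/(2C_3)-o(1)$.
\vskip 0.2cm

{\it Part {\rm(b)}.} The Fourier coefficients of $J_\omega$ are $\gamma\cdot A_N$ for $N\in\{\gamma,\omega\}^\perp$, and zero otherwise. In particular, all the $J_\omega$ have the same mean. So the ranges of the nonconstant functions $J_\omega$ together form an interval of length $\Omega_\gamma(A)\geq2\pi$. Its closure contains a number $t\in\pi+2\pi\Z$.

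Given $\varepsilon>0$, choose $\omega$ and $x_0$ such that $J_\omega$ is not constant and $|J_\omega(x_0)-t|<\varepsilon$. There is then a nonzero $M\in\Gamma$ orthogonal to $\gamma$ and $\omega$. Fix $A^\circ$ with $\|A-A^\circ\|_{2,\gamma}\leq\varepsilon$.

Let $b$ now be the part of $g$ with frequencies $\zeta\cdot N=0$, and let $f$ be a trigonometric polynomial with $D_\zeta f=g-b$. Put $\tau=\operatorname{Re}b(x_0)+it/|\gamma|$, so that $|\tau-b(x_0)|\lesssim\varepsilon$. Take $\psi\in C_0^\infty({\mathbb C})$, supported within distance $\varepsilon$ of $b(x_0)$ and nonzero at that point. Let $u=\psi(b)\exp f$. Since $b$ is constant in the directions $e$ and $\omega$,
\begin{equation}\label{quasi}
\|(\tau+D_\zeta-g)u\|=\|(\tau-b)u\|\lesssim\varepsilon\|u\|,\qquad u\neq0 .
\end{equation}

As $\gamma$ is primitive, $\{\xi\in\Xi:\xi\cdot\gamma=t\}$ is a translate of the lattice $\Gamma\cap\gamma^\perp$. For large $\vk$ it contains a point $\xi_1=\vk\omega+O(1)$ with $|\xi_1|<\vk+\operatorname{Re}\tau$. We have $|\xi_1+jM|^2=|\xi_1|^2+j^2|M|^2+O(j)$. So the first $j\geq1$ with $|\xi_1+jM|\geq\vk+\operatorname{Re}\tau$ is $O(\vk^{1/2})$, and the point $\xi_0=\xi_1+jM$ satisfies $|\xi_0|=\vk+\operatorname{Re}\tau+O(\vk^{-1/2})$. Consequently
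$$
\xi_0/\vk\to\omega,\qquad p(\xi_0)/(2\vk)\to\tau,
$$
uniformly in $k$.

For $\phi=S_{\xi_0-k}u$ it follows that $(2\vk)^{-1}\|(p-\cA^\circ)\phi\|$ tends to the left side of \eqref{quasi}. Since $|p|\geq\pi\vk/|\gamma|$, we get $\|(p-\cA^\circ)\phi\|_-\lesssim\varepsilon\|\phi\|_+$ for large $\vk$. By \eqref{pert}, the same is true with $\cA$ in place of $\cA^\circ$. The implied constant does not depend on $\varepsilon$, so (b) follows. Theorem \ref{t13} is proved.

\section{Proof of Theorem \ref{t03}}

Let ${\mathcal E}_1,\dots,{\mathcal E}_n$ be an orthonormal basis of $\R^n$. Let ${\mathcal P}$ contain one vector from each pair $\pm N$ of primitive vectors of $\Gamma$. With a large constant $C_4$, put
$$
A(x)=C_4\sum_{N\in{\mathcal P}}\ \sum_{j=1}^n\epsilon_{N,j}\,|N|^{1-n}\cos(jN\cdot x)\,{\mathcal E}_j,\qquad\epsilon_{N,j}=\pm1 .
$$
The terms with $\mu/2<|N|\leq\mu$ form a trigonometric polynomial of degree $O(\mu)$ and $L^2$ norm $O(\mu^{-(n-2)/2})$. By the Salem--Zygmund inequality \cite[Chapter 6]{Ka}, the signs can be chosen so that its uniform norm exceeds its $L^2$ norm by a factor of at most $C(\ln2\mu)^{1/2}$. Then $A\in C^q\cap H^q_{\rm loc}$ for all $0<q<(n-2)/2$.

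Let $\gamma\in\Lambda\setminus\{0\}$. The lattice $\Gamma\cap\gamma^\perp$ has rank $n-1$ and covolume $O(|\gamma|)$. By Minkowski's theorem it contains a vector $N\in{\mathcal P}$ with $|N|^{n-1}\leq C(n,\Lambda)|\gamma|$. Choose $j$ with $|\gamma\cdot{\mathcal E}_j|\geq n^{-1/2}|\gamma|$. Since $n\geq3$, there is $\omega\in S(\gamma)$ orthogonal to $N$. The function $J_\omega$ has the Fourier coefficient $\gamma\cdot A_{jN}$ at the frequency $jN\neq0$. Hence
$$
\Omega_\gamma(A)\geq2|\gamma\cdot A_{jN}|=C_4|N|^{1-n}|\gamma\cdot{\mathcal E}_j|\geq\frac{C_4}{n^{1/2}\,C(n,\Lambda)} .
$$
For $C_4$ large enough, the right side is at least $2\pi$. Theorem \ref{t03} is proved.

\end{document}
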